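# Optimal bounds for the mixed discriminant of well-conditioned matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_1,\ldots,Q_n$ be positive definite $n\times n$ matrices, each with condition number at most $\alpha$. We prove that their mixed discriminant is at most $e^{\kappa(\alpha-1)}\frac{n!}{n^n}\det(Q_1+\ldots+Q_n)$, where $\kappa=0.3303\ldots$ is an explicit constant that cannot be lowered. For doubly stochastic tuples, this replaces the polynomial factor in a theorem of Barvinok by a factor independent of $n$. The best such factor has order $e^{\kappa\alpha}/\sqrt\alpha$, and under Barvinok's original hypothesis we find it exactly for every $\alpha\ge160$. We also prove a sharp bound, in terms of Laguerre functions, for tuples whose eigenvalues lie in a given interval.

## 1. Introduction and main results

**(1.1) Mixed discriminants.** The *mixed discriminant* $D(Q_1,\ldots,Q_n)$ of real symmetric $n\times n$ matrices is the coefficient of $t_1\cdots t_n$ in $\det(t_1Q_1+\ldots+t_nQ_n)$. It is symmetric, multilinear, and non-negative on positive semidefinite matrices, see [Bp89]. For diagonal matrices it is the permanent of the matrix whose rows are their diagonals.

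We write $A\preceq B$ if $B-A$ is positive semidefinite. A tuple of positive semidefinite matrices is *doubly stochastic* if $\sum_iQ_i=I$ and $\operatorname{tr}Q_i=1$ for all $i$. Confirming a conjecture of Bapat [Bp89], Gurvits [Gu06] showed that such tuples satisfy
$$D(Q_1,\ldots,Q_n)\ \ge\ \frac{n!}{n^n}.\tag{1.1.1}$$

**(1.2) Well-conditioned matrices.** A positive definite matrix $Q$ is *$\alpha$-conditioned* if $\lambda_{\max}(Q)\le\alpha\lambda_{\min}(Q)$. Following [Ba15], we call a *tuple* $\alpha$-conditioned if $\lambda_{\max}(Q_i)\le\alpha\lambda_{\min}(Q_j)$ for all $i,j$. Barvinok [Ba15] proved that an $\alpha$-conditioned doubly stochastic tuple satisfies
$$D(Q_1,\ldots,Q_n)\ \le\ n^{\alpha^4}e^{-(n-1)}.$$
The journal version [Ba16] has the exponent $\alpha^2$, and assumes only that each $Q_i$ is $\alpha$-conditioned and $Q_i\preceq\alpha Q_j$ for all $i,j$.

We show that the gap above (1.1.1) is bounded independently of $n$, and we find how it grows with $\alpha$. No relation between different matrices is assumed. Let $\omega=0.5671\ldots$ be the solution of $\omega e^\omega=1$, and put
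$$\kappa=\frac{(1-\omega)^2}{\omega}=0.33036\ldots$$

**(1.3) Theorem.** *If each of the $n\times n$ matrices $Q_1,\ldots,Q_n$ is $\alpha$-conditioned, then*
$$D(Q_1,\ldots,Q_n)\ \le\ e^{\kappa(\alpha-1)}\,\frac{n!}{n^n}\,\det(Q_1+\ldots+Q_n).\tag{1.3.1}$$
*Let $C(\alpha)$ be the least number that can replace $e^{\kappa(\alpha-1)}$ here for all $n$. There are absolute constants $c_1,c_2>0$ such that*
$$c_1\frac{e^{\kappa\alpha}}{\sqrt\alpha}\ \le\ C(\alpha)\ \le\ c_2\frac{e^{\kappa\alpha}}{\sqrt\alpha}\qquad\text{for all }\alpha\ge1.\tag{1.3.2}$$
*The lower bound holds already for $\alpha$-conditioned doubly stochastic tuples.*

The lower bound comes from the tuple
$$Q_i=\frac{I+(\alpha-1)e_ie_i^*}{n+\alpha-1},\qquad i=1,\ldots,n,\tag{1.3.3}$$
where $e_1,\ldots,e_n$ is the standard basis. Its mixed discriminant is $E_n(\alpha)\,n!/n^n$, where
$$E_n(\alpha)=\left(1+\frac{\alpha-1}{n}\right)^{-n}\sum_{j=0}^n\frac{(\alpha-1)^j}{j!}.$$

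By (1.1.1) and (1.3.1), a doubly stochastic tuple of $\alpha$-conditioned matrices has $D=e^{-n+o(n)}$ whenever $\alpha=o(n)$. This range is the largest possible, because $E_n(1+cn)$ grows exponentially for every fixed $0<c<1$.

**(1.4) Scaling.** Suppose that each $Q_i$ is $\alpha$-conditioned and that the matrices $P_i=\tau_iT^*Q_iT$ form a doubly stochastic tuple, where $\tau_i>0$ and $T$ is invertible. Then
$$D(P_1,\ldots,P_n)=\frac{D(\tau_1Q_1,\ldots,\tau_nQ_n)}{\det(\tau_1Q_1+\ldots+\tau_nQ_n)}.$$
Since each $\tau_iQ_i$ is $\alpha$-conditioned, we obtain
$$\frac{n!}{n^n}\ \le\ D(P_1,\ldots,P_n)\ \le\ e^{\kappa(\alpha-1)}\frac{n!}{n^n},$$
which improves Theorem 1.6 of [Ba15]. Thus, for fixed $\alpha$, the polynomial time scaling algorithm of Gurvits and Samorodnitsky [GS02] approximates $D(Q_1,\ldots,Q_n)$ within a constant factor.

If the matrices are well-conditioned only on average, the exponent changes, and the best constant can be found for every $\alpha$.

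**(1.5) Theorem.** *Let $Q_1,\ldots,Q_n$ be positive semidefinite $n\times n$ matrices with $\sum_i\lambda_{\max}(Q_i)\le\alpha\sum_i\lambda_{\min}(Q_i)$, where $\alpha\ge1$. Then*
$$D(Q_1,\ldots,Q_n)\ \le\ e^{(\alpha-1)/2}\,\frac{n!}{n^n}\,\det(Q_1+\ldots+Q_n).$$
*For no $\alpha$ can $e^{(\alpha-1)/2}$ be replaced by a smaller number independent of $n$, even for doubly stochastic tuples.*

**(1.6) Exact maxima.** For real $r\ge1$ and $s\ge0$, consider the Laguerre function
$$W_r(s)=\frac1\pi\int_{\mathbb C}|z|^{2r}e^{-|z-\sqrt s|^2}\,dz=e^{-s}\sum_{j=0}^\infty\frac{\Gamma(r+j+1)}{(j!)^2}s^j,\tag{1.6.1}$$
where $dz$ is the area measure. For integer $r$ we have $W_r(s)=\sum_j\binom rj^2j!\,s^{r-j}$, whose coefficients count the matchings of the complete bipartite graph $K_{r,r}$.

**(1.7) Theorem.** *Let $0\le a<1<b$, and suppose that $r=n(1-a)/(b-a)\ge1$. If $Q_1+\ldots+Q_n=I$ and all eigenvalues of all $Q_i$ lie in $[a/n,\,b/n]$, then*
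$$D(Q_1,\ldots,Q_n)\ \le\ \left(\frac{b-a}{n}\right)^n\int_0^\infty e^{-t}\,W_r\!\left(\frac{at}{b-a}\right)^{n/r}dt.$$
*If $r$ is an integer dividing $n$, equality holds for a doubly stochastic tuple of diagonal matrices.*

The assumption $r\ge1$ is harmless, since $\sum_iQ_i=I$ allows us to replace any larger $b$ by $n-(n-1)a$.

We use Theorem 1.7 to study the extremal problem of [Ba15] in its original form. Let $M_n(\alpha)$ be the maximum of $\frac{n^n}{n!}D(Q_1,\ldots,Q_n)$ over $\alpha$-conditioned doubly stochastic $n$-tuples.

**(1.8) Theorem.** *Let $\alpha>1$.*

1. *If $n\le\alpha-1$, then $M_n(\alpha)=E_n(\alpha)$.*
2. *If $n\ge\alpha-1$, then $M_n(\alpha)\le(e/2)^{\alpha-1}$.*
3. *If $\alpha\ge160$, then $\sup_nM_n(\alpha)=\max_nE_n(\alpha)$.*
4. *With $\Phi(k)=\Big(1-\big(\frac{\alpha-1}{\alpha-1+k}\big)^2\Big)^{-(k-1)/2}$, we have*
$$\max_{k=1,2,\ldots}\Phi(k)\ \le\ \limsup_{n\to\infty}M_n(\alpha)\ \le\ \max_{k\in[1,\infty)}\Phi(k).$$

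Both bounds in Part 4 have order $e^{\kappa'\alpha}$, where
$$\kappa'=\max_{0<t<1}\frac{1-t}{2t}\ln\frac1{1-t^2}\approx0.149.$$
Thus for large $\alpha$ the worst dimension is proportional to $\alpha$, and the exponent drops when $n\to\infty$.

We do not know whether Part 3 holds for all $\alpha<160$, or whether $C(\alpha)=\max_nE_n(\alpha)$.

**(1.9) Connections to matchings and permanents.** We work with the mixed characteristic polynomial of Marcus, Spielman and Srivastava [MSS15]. For diagonal matrices it is the matching polynomial of a weighted bipartite graph [HL72], and formula (2.1.2) below is then a classical integral for rook polynomials, compare [Go81].

Davies, Jenssen, Perkins and Roberts [DJPR17] proved by linear programming that unions of copies of $K_{r,r}$ maximize the matching generating function among $r$-regular graphs. Proposition 4.1 is a matrix version of the bipartite case, with a different proof.

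At the endpoint $a=0$, Theorem 1.7 becomes an inequality of Bregman–Minc type, compare [Br73] and [So03]:
$$D(Q_1,\ldots,Q_n)\le\left(\frac{\Gamma(r+1)}{r^r}\right)^{n/r}\le\left(\frac{e^2n}{b}\right)^{b/2}e^{-n}.$$
An estimate of this kind is asked for in Section 1.7 of [Ba15].

For permanents, factors independent of $n$ appear in the asymptotic formula of McCullagh [Mc14] and, for positive semidefinite doubly stochastic matrices, in the bounds of Han and Niles-Weed [HN26]. For matrices sufficiently close to $I$, Barvinok [Ba18] approximates the mixed discriminant to any relative error in quasi-polynomial time.

Our induction restricts quadratic forms to hyperplanes, as in [Ba15]. The quantity that it carries is a variant of the capacity of Gurvits [Gu08].

Section 2 contains the lemmas. Theorems 1.3 and 1.5 are proved in Section 3, and Theorems 1.7 and 1.8 in Section 4.

## 2. Preliminaries

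**(2.1) The polynomial $Z$.** Let $\partial_A$ denote the derivative in the direction $A$ of a function of a symmetric $n\times n$ matrix $X$. For $j\le n$ we have
$$\partial_{A_1}\cdots\partial_{A_j}\det X=\frac{D(A_1,\ldots,A_j,X,\ldots,X)}{(n-j)!}.\tag{2.1.1}$$
Given positive semidefinite $n\times n$ matrices $A_1,\ldots,A_n$, put
$$Z(s,X)=\prod_{i=1}^n(s+\partial_{A_i})\det X,\qquad Z(s)=Z(s,I)=\sum_{S\subset\{1,\ldots,n\}}m_S\,s^{n-|S|},$$
where $m_S=\big(\prod_{i\in S}\partial_{A_i}\big)\det X\big|_{X=I}\ge0$. The polynomial $Z$ is monic, and $Z(s,yI)=Z(sy)$. The mixed characteristic polynomial of [MSS15] is $(-1)^nZ(-s)$.

By multilinearity and (2.1.1), for $\beta>0$,
$$D(I+\beta A_1,\ldots,I+\beta A_n)=\sum_S(n-|S|)!\,\beta^{|S|}m_S=\beta^{n+1}\int_0^\infty e^{-\beta s}Z(s)\,ds.\tag{2.1.2}$$

For a vector $v\ne0$, let $X|v^\perp$ be the matrix, in an orthonormal basis, of the quadratic form of $X$ restricted to $v^\perp$. Then
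$$\partial_{vv^*}\det X=\|v\|^2\det(X|v^\perp)=\langle X^{-1}v,v\rangle\det X,\tag{2.1.3}$$
where the last expression requires $X$ to be invertible.

Write each $A_i=\sum_jv_{ij}v_{ij}^*$ with non-zero vectors $v_{ij}$, which need not be orthogonal. Let $Z_{ij}$ be the polynomial of the $(n-1)$-tuple $(A_l|v_{ij}^\perp)_{l\ne i}$, with the convention that the empty tuple has polynomial $1$. By (2.1.3),
$$nZ(s)-sZ'(s)=\sum_i\sum_{S\ni i}m_Ss^{n-|S|}=\sum_{i,j}\|v_{ij}\|^2Z_{ij}(s).\tag{2.1.4}$$

The following facts are standard in the theory of stable polynomials, see [MSS15]. We include the proof.

**(2.2) Lemma.** *Let $F(X)=\prod_{i=1}^m(s_i+\partial_{A_i})\det X$, where $s_i>0$ and $A_i\succeq0$. Let $X$ be positive definite and let $A,B\succeq0$. Then*
$$F(X)>0,\qquad\partial_AF(X)\ge0,\qquad\partial_B\partial_A\ln F(X)\le0,$$
*and all roots of $z\mapsto F(X+zA)$ are real. In particular, $Z(s)^{1/n}$ is concave for $s\ge0$.*

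*Proof.* The first two inequalities follow from (2.1.1).

Call a polynomial $H$ *stable* if $H(Y)\ne0$ for all complex symmetric $Y$ with positive definite imaginary part. The determinant is stable, since $\operatorname{Im}(\bar v^{T}Yv)>0$ for $v\neq0$. If $H$ is stable, the roots $z_j$ of $z\mapsto H(Y+zA)$ lie in the open lower half-plane. Hence
$$\frac{\partial_AH(Y)}{H(Y)}=-\sum_j\frac1{z_j}$$
is either zero or has negative imaginary part. It follows that $(s+\partial_A)H$ is stable for $s>0$, so $F$ is stable.

For positive definite $B$, take $Y=X+\sqrt{-1}\,\epsilon B$. Dividing $\operatorname{Im}\big(\partial_AF(Y)/F(Y)\big)\le0$ by $\epsilon$ and letting $\epsilon\to0+$ gives the third inequality. For positive definite $A$, stability shows that the real polynomial $F(X+zA)$ has only real roots. The semidefinite cases follow by continuity and Hurwitz's theorem.

Finally, $Z(s)=Z(1,sI)$ has real roots and non-negative coefficients. So $Z^{1/n}$ is a geometric mean of non-negative affine functions, and is concave. ∎

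**(2.3) Lemma.** *Let $f$ be differentiable on $[0,\infty)$ and positive on $(0,\infty)$, with $f^{1/n}$ concave. For $\beta>0$ and $s_1\ge0$,*
$$\beta\int_{s_1}^\infty e^{-\beta s}f(s)\,ds\ \le\ \frac{n!\,e^n}{n^n}\max_{s\ge s_1}e^{-\beta s}f(s).$$

*Proof.* The maximum is attained at some $s_0$. There $f'(s_0)\le\beta f(s_0)$, with equality if $s_0>s_1$. By concavity,
$$f(s)^{1/n}\le f(s_0)^{1/n}\left(1+\frac{\beta(s-s_0)}n\right)\qquad\text{for }s\ge s_1.$$
It remains to use $\int_{-n}^\infty e^{-x}(1+x/n)^n\,dx=n!\,e^n/n^n$. ∎

The constant $\kappa$ enters through the next inequality.

**(2.4) Lemma.** *Let $G,B_1,\ldots,B_n$ be positive semidefinite $n\times n$ matrices and let $\sigma,p_1,\ldots,p_n>0$. Suppose that*
$$G+\sum_iB_i=I,\qquad p_i+\operatorname{tr}B_i=1,\qquad\sigma B_i\preceq p_iG\quad\text{for all }i.$$
*Then*
$$\sigma\sum_i\operatorname{tr}\big(B_i(e^{B_i}-I)\big)\ \le\ \kappa\sum_ip_i.$$
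*If $\sigma\ge3$, then $\kappa$ can be replaced by $0.3$.*

*Proof.* Let $y_1,\ldots,y_n$ be an orthonormal eigenbasis of $G$, with eigenvalues $g_j\in[0,1]$, and put $\pi_{ij}=\langle B_iy_j,y_j\rangle\ge0$. The square matrix $(\pi_{ij})$ has row sums $1-p_i$ and column sums $1-g_j$. Hence $\sum_ip_i=\sum_jg_j$, and we call this number $N$. Summing over the pairs with $\pi_{ij}>0$, we have
$$\sum_{i,j}\pi_{ij}\frac{p_i}{1-p_i}\le N,\qquad\sum_{i,j}\pi_{ij}\frac{g_j}{1-g_j}\le N.\tag{2.4.1}$$
The function $\varphi(x)=(e^x-1)/x$ is increasing, and $\sigma\operatorname{tr}B_i^2\le p_i\operatorname{tr}(GB_i)$. Therefore
$$\sigma\sum_i\operatorname{tr}\big(B_i(e^{B_i}-I)\big)\ \le\ \sum_{i,j}\pi_{ij}\,\varphi\big(\lambda_{\max}(B_i)\big)\,p_ig_j.\tag{2.4.2}$$

We claim that for $p,g\in[0,1)$,
$$\varphi(1-p)\,pg\ \le\ \kappa\left(\frac p{1-p}\right)^{1-\omega}\left(\frac g{1-g}\right)^{\omega}\ \le\ \kappa\left(\frac{(1-\omega)p}{1-p}+\frac{\omega g}{1-g}\right).\tag{2.4.3}$$
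The second inequality is the arithmetic-geometric mean inequality. With $q=1-p$ and $pg\neq0$, the first says that
$$\left[(e^q-1)\left(\frac{1-q}{q}\right)^\omega\right]\Big[g^{1-\omega}(1-g)^\omega\Big]\le\kappa.$$
The second bracket is largest at $g=1-\omega$. The logarithmic derivative of the first bracket is
$$\frac1{q(1-q)}\left(\frac{(1-q)e^q}{\varphi(q)}-\omega\right).$$
The expression in parentheses decreases in $q$ and vanishes at $q=\omega$, so the first bracket is largest there. The product of the two maxima is $(e^\omega-1)(1-\omega)=\kappa$, which proves (2.4.3).

Since $\lambda_{\max}(B_i)\le\operatorname{tr}B_i=1-p_i$, the first assertion follows from (2.4.1)–(2.4.3).

If $\sigma\ge3$, then $\lambda_{\max}(B_i)\le1/3$, and $\varphi(1/3)<1.2$. In place of (2.4.3) we now use
$$pg\le\frac14\sqrt{\frac p{1-p}\cdot\frac g{1-g}}\le\frac18\left(\frac p{1-p}+\frac g{1-g}\right),$$
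which bounds (2.4.2) by $0.3N$. ∎

The last lemma is needed only in Section 4.

**(2.5) Lemma.** *Let $r\ge1$, and put $V=W_r^{1/r}$, $\rho=V'/V$ and $p=s\rho$.*

1. *We have $V(s)/s\to1$ as $s\to\infty$. For $s>0$ we have $0<p<1$, $p'>0$ and*
$$sp'=s(1-p)-rp^2.\tag{2.5.1}$$
2. *The function $V$ is concave, and $\rho\le1$.*
3. *For $s\ge0$ and $0<w\le1$,*
$$V(s)e^{-ws}\ \le\ \left(r+\frac1w\right)\exp\big\{-1+w\min(1-\ln2,\ rw)\big\}.$$
4. *For $s\ge0$ we have $V(s)\le\frac{r+1}2(1+s)$.*

*Proof.* The integral in (1.6.1) gives $W_r(s)/s^r\to1$, and the series gives
$$sW_r''+(1+s)W_r'=rW_r.$$
Thus $(se^sW_r')'=re^sW_r>0$, so $\rho>0$. The equation also gives $\rho(0)=1$ and $s\rho'=1-(1+s)\rho-rs\rho^2$, which is equivalent to (2.5.1).

We have $p'(0)=1$. At a first zero of $p'$, equation (2.5.1) would give $p<1$, and its derivative would give $sp''=1-p>0$. This is impossible. Hence $p'>0$, and then $p<1$ by (2.5.1). This proves Part 1.

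Let $u=V''/V=\rho'+\rho^2$. Then
$$su=1-(1+s)\rho-(r-1)s\rho^2.\tag{2.5.2}$$
Differentiating and substituting $\rho'=u-\rho^2$, we get
$$(su)'=-\big(1+s+(2r-1)p\big)u-(r-1)\rho^2(1-p).$$
So $su$ vanishes at $0$ and decreases wherever it is positive. Hence $u\le0$, that is, $\rho'\le-\rho^2$. This proves Part 2.

The function $\rho$ decreases from $1$ to $0$. Let $s(w)$ be its inverse. Then $s(w)$ maximizes $V(s)e^{-ws}$. From (2.5.2), $u\le0$ and $p<1$ we obtain
$$\frac{1-w}{w(1+(r-1)w)}\le s(w)<\frac1w.$$
Put $\Delta(w)=\ln V(s(w))-ws(w)+1-\ln(r+1/w)$. As $w\to0$ we have $ws(w)\to1$, so $\Delta(w)\to0$. Moreover,
$$\Delta'(w)=\frac1{w(1+rw)}-s(w)\le\frac{rw}{(1+rw)(1+(r-1)w)}.$$
With $v=rw\ge w$, it follows that
$$\frac{\Delta(w)}w\le\int_0^1\frac{vx\,dx}{(1+vx)(1+(v-w)x)}.$$
This integral is at most $v$. If $v\le1$, it is also at most $\int_0^1\frac{x\,dx}{1+x}=1-\ln2$. If $v>1$, replacing $w$ by $1$ bounds it by
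$$\frac{v\ln v}{v-1}-\ln(1+v)=1+\frac1{v-1}\int_1^v\ln x\,dx-\ln(1+v)\le1-\ln2,$$
where we used the concavity of the logarithm. This proves Part 3.

Taking $s=0$ and $w=1$ in Part 3 gives $V(0)\le(r+1)/2$. By concavity and $\rho(0)=1$ we have $V(s)\le V(0)(1+s)$, which proves Part 4. ∎

## 3. Proof of Theorem 1.3 and Theorem 1.5

Define
$$\sigma(s)=\max\{\kappa+0.99s,\ \ 0.3+s\}\ \le\ \kappa+s\qquad\text{for }s\ge0.$$
The two linear pieces meet at $s_1=100(\kappa-0.3)>3$. The simpler function $\kappa+s$ would suffice for (1.3.1). The refinement produces the factor $\sqrt\alpha$ in (1.3.2).

**(3.1) Proposition.** *Let $A_1,\ldots,A_n$ be $n\times n$ matrices with $0\preceq A_i\preceq I$. For all $s\ge0$ and $w_1,\ldots,w_n>0$,*
$$Z(s)\ \le\ \det\Big(I+\sum_{i=1}^nw_iA_i\Big)\prod_{i=1}^n\frac{e^{\sigma(s)w_i-1}}{w_i}.$$

*Proof.* We use induction on $n$. For $n=0$ both sides equal $1$. For $n\ge1$ and $x>0$, let
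$$K(x)=\min_{w_1,\ldots,w_n>0}\ \det\Big(I+\sum_iw_iA_i\Big)\prod_i\frac{e^{xw_i-1}}{w_i}.$$
The determinant is at least $1$. Each other factor is at least $x$ and tends to infinity as $w_i\to0$ or $w_i\to\infty$. So the minimum exists, and $K(x)\ge x^n$. The function $\ln K$ is a minimum of affine functions, hence concave and continuous.

Suppose that
$$\theta=\sup_{s\ge0}\frac{Z(s)}{K(\sigma(s))}>1.$$
Since $Z$ is monic and $K(\sigma(s))\ge s^n$, the supremum is attained at some $s_0\ge0$. Put $\sigma_0=\sigma(s_0)$. Let $w_1,\ldots,w_n$ attain the minimum $K(\sigma_0)$, and let $w=\sum_iw_i$. We estimate $nZ(s_0)-s_0Z'(s_0)$ from both sides.

*The lower estimate.* For all $s\geq 0$,
$$Z(s)\le\theta K(\sigma(s))\le Z(s_0)\,e^{(\sigma(s)-\sigma_0)w},$$
with equality at $s_0$. Hence $Z'(s_0)\le\sigma'_+(s_0)\,wZ(s_0)$, where $\sigma'_+$ is the right derivative. Let $c=\kappa$ if $s_0<s_1$, and $c=0.3$ otherwise. Then $s_0\sigma'_+(s_0)=\sigma_0-c$, so
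$$nZ(s_0)-s_0Z'(s_0)\ \ge\ \theta K(\sigma_0)\,(n-\sigma_0w+cw).\tag{3.1.1}$$

*The upper estimate.* Put
$$Y=I+\sum_iw_iA_i,\qquad G=Y^{-1},\qquad B_i=w_iY^{-1/2}A_iY^{-1/2},\qquad p_i=\sigma_0w_i.$$
Then $G+\sum_iB_i=I$, and $A_i\preceq I$ gives $\sigma_0B_i\preceq p_iG$. The vanishing of the derivative in $w_i$ at the minimum gives $p_i+\operatorname{tr}B_i=1$. Also, $\sigma_0\ge3$ if $s_0\ge s_1$. Lemma 2.4 therefore yields
$$\sum_i\operatorname{tr}\big(B_ie^{B_i}\big)\ \le\ \sum_i\operatorname{tr}B_i+cw\ =\ n-\sigma_0w+cw.\tag{3.1.2}$$
The middle expression shows that this number is positive.

Write the spectral decomposition $B_i=\sum_jb_{ij}u_{ij}u_{ij}^*$, keeping only the non-zero eigenvalues. These lie in $(0,1)$. Then
$$A_i=\sum_jv_{ij}v_{ij}^*,\qquad\text{where}\quad v_{ij}=\sqrt{b_{ij}/w_i}\;Y^{1/2}u_{ij}.$$
Let $Y_i=Y-w_iA_i=Y^{1/2}(I-B_i)Y^{1/2}$. By (2.1.3) and the inequality $1-b\le e^{-b}$,
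$$\|v_{ij}\|^2\det(Y_i|v_{ij}^\perp)=\frac{b_{ij}}{w_i}\prod_{l\ne j}(1-b_{il})\,\det Y\ \le\ b_{ij}e^{b_{ij}}\,\frac{e^{\sigma_0w_i-1}}{w_i}\,\det Y,$$
where we used $\sum_lb_{il}=1-\sigma_0w_i$.

Apply the induction hypothesis to $(A_l|v_{ij}^\perp)_{l\ne i}$ with the weights $(w_l)_{l\ne i}$. It gives
$$\|v_{ij}\|^2Z_{ij}(s_0)\ \le\ \|v_{ij}\|^2\det(Y_i|v_{ij}^\perp)\prod_{l\ne i}\frac{e^{\sigma_0w_l-1}}{w_l}\ \le\ K(\sigma_0)\,b_{ij}e^{b_{ij}}.$$
Summing over $i,j$ and using (2.1.4) and (3.1.2), we get
$$nZ(s_0)-s_0Z'(s_0)\ \le\ K(\sigma_0)\,(n-\sigma_0w+cw).$$
Since $\theta>1$, this contradicts (3.1.1). ∎

**(3.2) Proof of Theorem 1.3.** By continuity we may assume that $\beta=\alpha-1>0$. Let $\lambda_i=\lambda_{\min}(Q_i)$ and $Q=\sum_iQ_i$. By homogeneity we may assume that $\sum_i\lambda_i=1$. Write $Q_i=\lambda_i(I+\beta A_i)$, so that $0\preceq A_i\preceq I$. By (2.1.2),
$$D(Q_1,\ldots,Q_n)=\beta\int_0^\infty e^{-\beta s}f(s)\,ds,\qquad\text{where}\quad f(s)=Z(s)\prod_i\beta\lambda_i.$$
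Take $w_i=\beta\lambda_i$ in Proposition 3.1. Then $I+\sum_iw_iA_i=Q$ and $\sum_iw_i=\beta$, so
$$e^{-\beta s}f(s)\ \le\ e^{-n}\,e^{\beta(\sigma(s)-s)}\det Q.\tag{3.2.1}$$
Since $\sigma(s)-s\le\kappa$, Lemmas 2.2 and 2.3 give (1.3.1).

For the upper bound in (1.3.2), split the integral at $s_1$. On $[0,s_1]$ we integrate (3.2.1) directly, and on $[s_1,\infty)$ we use Lemma 2.3. Since $n!\ge\sqrt{2\pi n}\,(n/e)^n$, this gives
$$\frac{n^n}{n!}\cdot\frac{D(Q_1,\ldots,Q_n)}{\det Q}\ \le\ \frac{100\,e^{\kappa\beta}}{\sqrt{2\pi n}}+e^{0.3\beta}.$$
For $n\ge0.3\beta$ the right side is $O(e^{\kappa\alpha}/\sqrt\alpha)$. For $n<0.3\beta$ we use instead $D(Q_1,\ldots,Q_n)\le\det Q$, which holds because $\det(\sum_it_iQ_i)$ has non-negative coefficients. The left side is then at most $e^n\le e^{0.3\beta}$.

For the lower bound, consider the tuple (1.3.3), which is doubly stochastic and $\alpha$-conditioned. For $A_i=e_ie_i^*$ all $m_S$ equal $1$, so (2.1.2) gives $D=E_n(\alpha)\,n!/n^n$. Keeping only the last term of the sum in $E_n(\alpha)$ and using $n!\le e\sqrt n\,(n/e)^n$, we get
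$$E_n(\alpha)\ge\frac{e^{\beta h(n/\beta)}}{e\sqrt n},\qquad\text{where}\quad h(x)=x\big(1-\ln(1+x)\big).$$
At $x_0=1/\omega-1<1$ we have $h(x_0)=\kappa$ and $h'(x_0)=0$. Also $|h''|\le2$ on $[0,\infty)$. Hence for $n=\lceil x_0\beta\rceil\le\alpha$,
$$E_n(\alpha)\ \ge\ \frac{e^{\kappa\beta-1-1/\beta}}{\sqrt\alpha}.\tag{3.2.2}$$
This proves the lower bound for $\alpha\ge2$. For $\alpha<2$ it follows from $E_1(\alpha)=1$. ∎

**(3.3) Proof of Theorem 1.5.** Let $F$ be as in Lemma 2.2. We first show that
$$(x+\partial_A)F(X)\le e^{x-1+w/2}F(X+A)\qquad\text{if }X\succeq I,\ \ 0\preceq A\preceq wI,\ \ x\ge0.\tag{3.3.1}$$
We may assume that $w>0$. The matrix $X+zA$ is positive definite for $z>-1/w$. So by Lemma 2.2,
$$F(X+zA)=F(X)\prod_j(1+\nu_jz)\qquad\text{with}\quad0\le\nu_j\le w.$$
Put $c=e^{-w/2}\le1$. Then $\ln(1+\nu_j)\ge\nu_j/(1+\nu_j/2)\ge c\nu_j$. Hence
$$x+\sum_j\nu_j\ \le\ \frac1c\exp\Big\{cx+c\sum_j\nu_j-1\Big\}\ \le\ e^{x-1+w/2}\prod_j(1+\nu_j),$$
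which is (3.3.1).

Adding $\epsilon I$ to every $Q_i$ preserves the hypothesis of the theorem. So we may assume that $\lambda_i=\lambda_{\min}(Q_i)>0$ and $\sum_i\lambda_i=1$. Put $R_i=Q_i-\lambda_iI$, so that $\sum_i\lambda_{\max}(R_i)\le\alpha-1$. Applying (3.3.1) $n$ times, we get
$$f(s):=\prod_i(\lambda_is+\partial_{R_i})\det X\Big|_{X=I}\ \le\ e^{s-n+(\alpha-1)/2}\det\sum_iQ_i.$$
By (2.1.2) with $\beta=1$ and $A_i=R_i/\lambda_i$, we have $D(Q_1,\ldots,Q_n)=\int_0^\infty e^{-s}f(s)\,ds$. Lemma 2.3 now gives the inequality.

For $\alpha=1$, equality holds at $Q_i=I/n$. For $\alpha>1$, take a large integer $r$ and let $k=\lfloor(\alpha-1)(r-1)\rfloor$ and $n=kr$. Let $\Pi_1,\ldots,\Pi_k$ be mutually orthogonal projections of rank $r$. Put $Q_i=\Pi_i/r$ for $i\le k$ and $Q_i=I/n$ for $i>k$. This tuple is doubly stochastic, and
$$\frac{\sum_i\lambda_{\max}(Q_i)}{\sum_i\lambda_{\min}(Q_i)}=1+\frac k{r-1}\le\alpha.$$
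By (2.1.1), its mixed discriminant is $D=(n-k)!/n^{n-k}$. Thus
$$\frac{n^n}{n!}D=\prod_{j=0}^{k-1}\left(1-\frac jn\right)^{-1}\ge e^{(k-1)/(2r)},$$
and the right side tends to $e^{(\alpha-1)/2}$ as $r\to\infty$. ∎

## 4. Proof of Theorem 1.7 and Theorem 1.8

**(4.1) Proposition.** *Let $A_1,\ldots,A_n$ be $n\times n$ matrices with $0\preceq A_i\preceq I$ and $\sum_iA_i=rI$, where $r\ge1$ is real. Then $Z(s)\le W_r(s)^{n/r}$ for all $s\ge0$.*

*Proof.* For $s>0$ and positive definite $X$, put
$$Z_i(s,X)=\prod_{l\ne i}(s+\partial_{A_l})\det X,\qquad p_i(s,X)=\frac{sZ_i(s,X)}{Z(s,X)},$$
and write $p_i(s)=p_i(s,I)$. We derive a differential inequality for the $p_i$ and compare it with (2.5.1). All derivatives in $X$ are taken at $X=I$.

Since $Z=(s+\partial_{A_i})Z_i$, we have
$$\frac s{p_i}=s+\partial_{A_i}\ln Z_i=s+\partial_{A_i}\ln Z+\partial_{A_i}\ln p_i.\tag{4.1.1}$$
The first equality and Lemma 2.2 show that $\partial_Bp_i\ge0$ for every $B\succeq0$. By homogeneity, $p_i(s,yI)=p_i(sy)$. Taking $B=A_i$ and $B=I-A_i$, we get
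$$0\le\partial_{A_i}\ln p_i\le\partial_I\ln p_i=\frac{sp_i'}{p_i}.$$
Also, $\sum_i\partial_{A_i}\ln Z=r\,\partial_I\ln Z=rsZ'/Z=r\sum_ip_i$. Summing (4.1.1), we obtain
$$\sum_i\frac{sp_i'}{p_i}\ \ge\ \sum_i\left(\frac s{p_i}-s-rp_i\right),\qquad\text{and}\qquad p_i'\ge0\ \text{ for all }i.\tag{4.1.2}$$

Define the continuously differentiable function
$$\psi(x)=\begin{cases}\ln x&\text{for }0<x\le1,\\ \frac12\left(x-\frac1x\right)&\text{for }x\ge1.\end{cases}$$
Checking each of the two ranges, we find that
$$x\psi'(x)\ge1,\qquad\max\left\{1-\frac1x,\ \ \frac12\Big(x-\frac1x\Big),\ \ x\psi'(x)-\frac1x\right\}\le\psi(x)\le x-1.\tag{4.1.3}$$

Let $p$ be the function of Lemma 2.5 and let $\gamma=sp'/p>0$. By (2.5.1), $s/p=s+rp+\gamma$. Put $x_i=p_i/p$ and $\Psi=\sum_i\psi(x_i)$. By (4.1.2) and (4.1.3),
$$\begin{aligned}
s\Psi'&=\sum_ix_i\psi'(x_i)\left(\frac{sp_i'}{p_i}-\gamma\right)\\
&\ge\sum_i\left(\frac{s+rp+\gamma}{x_i}-s-rpx_i-\gamma x_i\psi'(x_i)\right)\\
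&=-\sum_i\left[s\Big(1-\frac1{x_i}\Big)+rp\Big(x_i-\frac1{x_i}\Big)+\gamma\Big(x_i\psi'(x_i)-\frac1{x_i}\Big)\right]\\
&\ge-(s+2rp+\gamma)\Psi.
\end{aligned}$$
Since $sW_r'/W_r=rp$, this says that $e^sW_r^2\,p\,\Psi$ is non-decreasing.

Next we examine this function near $s=0$. The polynomial $y\mapsto Z_i(s,yI)$ has non-negative coefficients and degree at most $n$. So by Lemma 2.2,
$$\partial_{A_i}\ln Z_i\le\partial_I\ln Z_i\le n,$$
and (4.1.1) gives $p_i\ge s/(s+n)$. Since $p\le s$, we have $x_i\ge1/(s+n)$. Hence $\Psi$ is bounded below as $s\to0$, while $p\to0$. The monotonicity now shows that $\Psi\ge0$ for all $s>0$.

As $\psi(x)\le x-1$, we conclude that $sZ'/Z=\sum_ip_i\ge np$. Thus $Z/W_r^{n/r}$ is non-decreasing. Its limit at infinity is $1$, which completes the proof. ∎

**(4.2) Proof of Theorem 1.7.** Write $Q_i=\frac{b-a}n(cI+A_i)$ with $c=a/(b-a)$. Then $0\preceq A_i\preceq I$ and $\sum_iA_i=rI$. As in (2.1.2),
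$$D(cI+A_1,\ldots,cI+A_n)=\sum_S(n-|S|)!\,c^{n-|S|}m_S=\int_0^\infty e^{-t}Z(ct)\,dt,$$
and Proposition 4.1 gives the inequality.

If $r$ is an integer dividing $n$, split $\{1,\ldots,n\}$ into blocks of size $r$. Let $A_i$ be the coordinate projection onto the block containing $i$. The coefficients of $Z$ then count the matchings of $n/r$ disjoint copies of $K_{r,r}$, so $Z=W_r^{n/r}$. The corresponding tuple is doubly stochastic and gives equality. ∎

**(4.3) Proof of Theorem 1.8.** Let $\beta=\alpha-1$, and let $(Q_1,\ldots,Q_n)$ be an $\alpha$-conditioned doubly stochastic tuple. Put
$$\lambda=\min\left\{\frac1{n+\beta},\ \min_i\lambda_{\min}(Q_i)\right\}.$$
Then $\lambda I\preceq Q_i\preceq\alpha\lambda I$. If $\lambda=1/(n+\beta)$, the upper bound follows from $Q_i\preceq I-(n-1)\lambda I$. Otherwise it is the hypothesis.

So $Q_i=\lambda(I+\beta A_i)$ with $0\preceq A_i\preceq I$ and $\sum_iA_i=rI$, where $\lambda=1/(n+\beta r)$ and $1\le r\le n$. By (2.1.2) and Proposition 4.1,
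$$\frac{n^n}{n!}D(Q_1,\ldots,Q_n)\ \le\ U_n(r):=\frac{n^n}{n!}\cdot\frac{\beta^{n+1}}{(n+\beta r)^n}\int_0^\infty e^{-\beta s}W_r(s)^{n/r}\,ds.$$
If $r$ is an integer dividing $n$, the tuple in Section 4.2 shows that $M_n(\alpha)\ge U_n(r)$. In particular, $M_n(\alpha)\ge U_n(1)=E_n(\alpha)$.

*Part 1.* If $n\le\beta$, then $n+\beta r\ge\frac{r+1}2(n+\beta)$. Since $W_1(s)=1+s$, Part 4 of Lemma 2.5 gives $U_n(r)\le U_n(1)$.

*Part 2.* If $n\ge\beta$, apply Part 3 of Lemma 2.5 with $w=\beta/n$, and then Lemma 2.3. We get
$$U_n(r)\le\exp\big\{\beta\min(1-\ln2,\ \beta r/n)\big\}\le(e/2)^\beta.\tag{4.3.1}$$

*Part 3.* We have $\kappa-(1-\ln2)>0.0235$. For $\alpha\ge160$,
$$0.0235\,\beta>1+\frac1\beta+\frac12\ln\alpha.$$
Indeed, at $\alpha=160$ the left side exceeds $3.7$ and the right side is below $3.6$, and the difference increases with $\alpha$. So by (3.2.2), some $E_n(\alpha)$ exceeds $(e/2)^\beta$. Parts 1 and 2 now give the claim.

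*Part 4.* Let $n\to\infty$ and put $k=n/r$. If $k\to\infty$, then $\limsup U_n(r)\le1=\Phi(1)$ by (4.3.1). It therefore suffices to show that $U_n(r)/\Phi(k)\to1$ when $k$ stays bounded. By (1.6.1),
$$W_r(rx)=\frac{r^{r+1}}\pi\int_{\mathbb C}\exp\big\{r\big(\ln|z|^2-|z-\sqrt x|^2\big)\big\}\,dz.$$
Write $x=(1-q)^2/q$ with $0<q<1$. The function $\ln|z|^2-|z-\sqrt x|^2$ has its unique maximum at $z=q^{-1/2}$. Its value there is $-\ln q-q$, and its Hessian has eigenvalues $-2(1\pm q)$. By Laplace's method, uniformly for $x$ in compact subsets of $(0,\infty)$,
$$e^{-\beta rx}W_r(rx)^k=(1+o(1))\,r^n(1-q^2)^{-k/2}e^{nH(x)},\qquad H(x)=-\ln q-q-\frac{\beta x}k.$$
The derivative $H'(x)=q/(1-q)-\beta/k$ vanishes at $q=t:=\beta/(\beta+k)$. At this point
$$H=-1-\ln t,\qquad H''=-\frac{\beta^2}{k^2(1-t^2)}.$$
The integrand is log-concave by Lemma 2.5, so the part of the integral outside a fixed neighborhood of this point is negligible. A second use of Laplace's method gives
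$$\beta\int_0^\infty e^{-\beta s}W_r(s)^k\,ds=(1+o(1))\sqrt{2\pi n}\left(\frac r{et}\right)^n(1-t^2)^{-(k-1)/2}.$$
Since $\beta r/t=n+\beta r$, Stirling's formula yields $U_n(r)=(1+o(1))\Phi(k)$. ∎
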